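# A Dichotomy for Termination Analysis Using Linear Constraints over the Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Termination is decidable for integer programs abstracted to monotonicity constraints, and undecidable for programs abstracted to arbitrary linear constraints. We locate the boundary. Let $\Gamma$ be any set of homogeneous linear inequalities that includes the order relations. We prove that termination of transition systems written with $\Gamma$ is either PSPACE-complete or undecidable. It is decidable exactly when $\Gamma$ lies in one of three explicit languages. Two of these, mirror images of each other, are new decidable abstractions that compare a variable with a discounted sum of other variables. Our decision procedure accelerates loops in a finite semigroup of constraint graphs. For every other language, we simulate counter machines using only approximate counting.

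## 1 Introduction

A termination analyzer usually works in two stages. A front-end translates the program into finitely many transition rules over some constraint language. A back-end then checks whether these rules allow an infinite run. A poor language loses the reason for termination, and a rich one leaves the back-end with an undecidable problem.

Codish et al. (2011) present this trade-off as the main challenge of termination analysis, and work with *monotonicity-constraint systems* (MCSs). The rules of an MCS are conjunctions of comparisons $x>y$ and $x\ge y$ among the old and new values of integer variables. Their termination problem is PSPACE-complete (Ben-Amram 2011). Analyzers such as COSTA and Julia allow all linear constraints and give up decidability. Which linear inequalities can be added to MCSs while keeping it?

Some additions bring real proving power. Consider the following rules, where primes denote new values.

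$$
\begin{array}{ll}
(1) & a'=a,\quad x'=x,\quad y<y'\le 2y,\quad y'\le x,\quad z<z'\le 2a\\
(2) & a'=a,\quad a>0,\quad y=x,\quad x'>x,\quad y'=a,\quad z'=a
\end{array}
$$

Between two applications of (2), the value of $y$ must climb from $a$ to $x$, at most doubling in each step. The counter $z$ allows only $a$ steps, so $x\le 2^a a$ at the end of the round. Since (2) increases $x$, the system terminates. Its best approximation by an MCS does not.

Now delete the constraints on $z$. The system has infinite runs, but the rounds in each of them become arbitrarily long. Thus no infinite run follows an ultimately periodic sequence of rules, and the usual search for a repeatable cycle cannot decide termination.

In this paper we answer the question for all sets of homogeneous linear inequalities (Thm. 3). The table gives some instances.

| Added to MCSs | Termination |
|---|---|
| $y\le 2x$, $\ y+z\le 3x$ and $x+y\le 0$ | PSPACE-complete |
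| $2y\le x$, $\ 3x\le y+z$ and $x+y\ge 0$ | PSPACE-complete |
| $x+y\ge0$ and $x+y\le 0$ | PSPACE-complete |
| $y+z\le cx$, for a fixed $c>2$ | PSPACE-complete |
| $y+z\le cx$, for a fixed $0<c\le 2$ | undecidable |
| $2x\le y$ and $y\le 3x$ | undecidable |

The proof uses two ideas. (1) In the decidable languages the coefficients do not matter. A constraint $y\le 2x$ can be read as "$y$ is bounded by some fixed function of $x$", and loops over such *soft* constraints can be accelerated. (2) Every other language can compare the lengths of two loops up to a constant factor. This is enough to simulate a counter machine exactly.

Sect. 2 states the classification. Sect. 3 gives a termination criterion for soft constraints, and Sect. 4 turns it into an algorithm. Sect. 5 treats the undecidable languages. Proofs are in the appendix.

*Related work.* The closest results concern individual languages. Termination is PSPACE-complete for size-change graphs (Lee et al. 2001), for MCSs, and for gap-order constraints $x-y\ge c$ with $c\ge0$ (Bozzelli and Pinchinat 2014). It is undecidable with arbitrary difference constraints (Ben-Amram 2008). Demri and D'Souza (2007) derive undecidability of constraint LTL from an exact counting mechanism. Another line of work restricts the control flow instead of the constraints; see the survey by Ben-Amram et al. (2025), and Karimov et al. (2026) for single-rule loops over the reals. We know of no earlier classification of constraint languages for termination. The form of ours follows the dichotomies for constraint satisfaction (Schaefer 1978; Bodirsky et al. 2018).

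Our algorithm adapts the stabilization method for distance automata (Leung 1991; Simon 1994; Kirsten 2005; Colcombet 2009), which Colcombet et al. (2014) applied to the running time of size-change systems. From this method we take the idea of saturation, the induction over factorization trees, and the PSPACE argument. The idea of repeating a bounded simulation until some round is free of errors appears in Mayr (2003).

## 2 Linear-Constraint Systems and Their Termination

Throughout, $\rhd$ stands for either $>$ or $\ge$.

**Definition 1 (language, system, termination).** A *template* is an inequality $a_1x_1+\dots+a_kx_k\rhd 0$ with $k\ge1$ and nonzero rational coefficients. We identify templates that differ by a positive factor or a renaming. A *language* is a set $\Gamma$ of templates that contains the *order templates* $x>y$ and $x\ge y$.

A *$\Gamma$-system* over $\bar x=x_1,\dots,x_n$ is a finite control-flow graph (CFG) whose arcs are rules $p(\bar x)\text{ :- }\pi;\,q(\bar x')$. Here $\pi$ is a conjunction of *atoms*. An atom is a template of $\Gamma$ with variables from $\bar x\cup\bar x'$ substituted into it, possibly with repetitions.

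A *state* is a program point together with integer values for $\bar x$. A *run* is a sequence of states in which each consecutive pair satisfies a rule. The system *terminates* if it has no infinite run.

**Definition 2 (three languages).** Each of the following contains the order templates.

- $\mathsf{SYM}$ also contains $\pm x\rhd\pm y$ and $\pm x\rhd 0$.
- $\mathsf{LOW}$ also contains the *discounted* templates $t\rhd c_1y_1+\dots+c_ky_k$, where $t$ is a variable or $0$, $k\ge 0$, all $c_j>0$, and $\sum_j c_j<1$.
- $\mathsf{UP}$ is the *mirror image* of $\mathsf{LOW}$, obtained by replacing every variable by its negative.

**Theorem 3.** *Let $\Gamma$ be a language. If $\Gamma$ is contained in $\mathsf{SYM}$, $\mathsf{LOW}$ or $\mathsf{UP}$, then termination of $\Gamma$-systems is PSPACE-complete. Otherwise it is undecidable.*

The upper bound allows the coefficients to be part of the input, in binary. Positive constants can be included at no cost.

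**Corollary 4.** *Thm. 3 remains true if languages may contain inequalities $\sum_i a_ix_i\ge c$ with $c>0$, each classified as $\sum_i a_ix_i>0$. Among all these inequalities that are invariant under translation ($\sum_i a_i=0$), only gap-order constraints can be added to MCSs without losing decidability.*

## 3 Soft Monotonicity Constraints

In this section variables range over the positive integers. Later they will stand for absolute values.

### 3.1 Soft systems

**Definition 5 (transition graph).** We consider directed graphs with three *kinds* of arcs $u\to v$. In decreasing order of strength, they are *strict* ($u>v$), *weak* ($u\ge v$) and *soft* ($u\gtrsim v$). Strict and weak arcs are *hard*. A path is soft if it has a soft arc, and hard otherwise. A hard path is strict if it has a strict arc, and weak otherwise. The *transitive closure* joins $u$ to $v$ by an arc of the strongest kind of path from $u$ to $v$.

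A *transition graph* from program point $p$ to $q$ is a transitively closed graph without strict cycles. Its nodes form a source column $\bar x$ and a target column $\bar x'$. To *glue* $g$ to $h$, identify the target column of $g$ with the source column of $h$. The *composition* $g;h$ is the transitive closure of the gluing, restricted to the outer columns. It is $\bot$ if the gluing has a strict cycle or the program points do not match.

The transition graphs and $\bot$ form a finite semigroup under composition.

**Definition 6 (soft system, $F$-run).** A *soft system* is a CFG whose rules are transition graphs. A *bound* is a nondecreasing function $F$ on the positive integers with $F(t)\ge t$. Values *$F$-satisfy* a graph if its hard arcs hold as written and $v\le F(u)$ for each soft arc $u\gtrsim v$. An *$F$-run* is a run in which the rules are $F$-satisfied.

### 3.2 Acceleration

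Let $e$ be an *idempotent*, meaning $e;e=e\ne\bot$. Let $U(e)$ have nodes $(u,i)$ for all variables $u$ and $i\in\mathbb Z$, with a copy of $e$ between every two adjacent columns. Any block of consecutive copies composes to $e$. Hence $U(e)$ has no strict cycle, and:

> **(U)** For all $i_0<i<j<j_0$, the paths between columns $i_0$ and $j_0$ induce one and the same transition graph $\hat e$ on columns $i$ and $j$.

In particular, the strongest kind of path from $(u,i)$ to $(v,j)$ depends only on $u$, $v$ and the sign of $j-i$.

For a direction $\sigma=\pm1$, write $u\to_\sigma v$ if $U(e)$ has a path from $(u,0)$ to $(v,\sigma)$. This relation is transitive. Put $u^{+}=u$ and $u^{-}=u'$. Then $u\to_\sigma v$ says that $\hat e$ has an arc from $u^\sigma$ to $v^{-\sigma}$.

**Definition 7 (wire, timer).** A *wire* $W$ of direction $\sigma$ is a class of variables $y$ with $y\to_\sigma y$, under mutual reachability by $\to_\sigma$. For any $y\in W$, let

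$$\mathit{in}(W)=\{u^\sigma: u\to_\sigma y\},\qquad \mathit{out}(W)=\{v^{-\sigma}: y\to_\sigma v\}.$$

The wire is *hard* if some $y\in W$ has a hard path from $(y,0)$ to $(y,\sigma)$, and *soft* otherwise. A variable $w$ is *strict* if a strict path leads from $(w,0)$ to $(w,1)$ or to $(w,-1)$. If $W$ is hard and $\mathit{out}(W)$ contains a copy of a strict variable, then every node of $\mathit{in}(W)$ is a *timer*.

A hard wire transmits an upper bound through any number of iterations. A soft wire weakens the bound in each iteration. A timer limits the number of iterations, and so limits how far a soft wire can drift.

**Definition 8 (acceleration).** For a set $A$ of soft wires, $e^A$ is the transitive closure of the following arcs:

1. the hard arcs of $\hat e$, and the arcs of $\hat e$ that stay within a column;
2. soft arcs from all of $\mathit{in}(W)$ to all of $\mathit{out}(W)$, for each wire $W\notin A$;
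3. soft arcs from every timer to all of $\mathit{out}(W)$, for each $W\in A$.

If $A\neq\emptyset$, we call $e^A$ an *acceleration* of $e$.

Acceleration both adds and removes arcs, so we need a measure of progress. An arc is *crossing* if its ends lie in different columns. A *rectangle* is a set $X\times Y$ of crossing arcs, with $X$ in one column and $Y$ in the other. The *width* of a transition graph is the least number of its rectangles that cover its crossing arcs. It is at most $2n$.

**Lemma 9.** *The width of $g;h$ is at most that of $g$ and at most that of $h$. An acceleration of $e$ has smaller width than $e$.*

### 3.3 A termination criterion

**Definition 10 (saturation, live).** The *saturation* $\mathcal G^*$ of a soft system $\mathcal G$ is the least set of transition graphs that contains the rules and is closed under composition (other than $\bot$) and acceleration. An idempotent is *live* if there are no variables $u,w$ with $w$ strict and $u\to_+w$.

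**Theorem 11.** *For a soft system $\mathcal G$ the following are equivalent.*

*(a) For some bound $F$, there is an infinite $F$-run.*

*(b) $\mathcal G^*$ contains a live idempotent.*

*(c) For every $\eta>0$, there is an infinite run in which each soft arc $u\gtrsim v$ holds as $v\le(1+\eta)u$.*

**Example 12.** Read rules (1) and (2) as transition graphs $g_1,g_2$, with soft arcs $y\gtrsim y'$ and $a\gtrsim z'$ in $g_1$. Then $g_1$ is idempotent, and its only soft wire is $\{y\}$ in direction $+$. Since $z$ is strict, $a$ is a timer. The acceleration $h$ therefore loses $y\gtrsim y'$ but gains $a\gtrsim y'$. So a round between two applications of $g_2$ yields $a\gtrsim x$, with or without acceleration. As $a$ is constant and $x$ increases, this prevents liveness.

Without the constraints on $z$, the node $a$ is not a timer. Then $h;g_1;g_2$ has a live idempotent power.

Thm. 11 rests on two lemmas. The first says that the saturation describes run segments of any length with a single bound.

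**Lemma 13.** *For every bound $F$ there is a bound $F^*$ such that the first and last states of every nonempty finite $F$-run $F^*$-satisfy some graph in $\mathcal G^*$ with the same end points.*

The second says that every graph of the saturation can be implemented economically. We think of a *level* as the logarithm of a value.

**Definition 14 (levelling, realizable).** A *levelling* of a graph is a map $\lambda$ from its nodes to $\mathbb N$ with $\lambda(v)\le\lambda(u)$ for hard arcs $u\to v$, and $\lamb(v)\le\lambda(u)+1$ for soft arcs. A *flat path* is a hard path whose nodes all have the same level.

A transition graph $g$ from $p$ to $q$ is *realizable* if there is a polynomial $P$ with the following property. For each levelling of $g$ there is a nonempty CFG path from $p$ to $q$, with a levelling of the gluing of its rules that agrees with the given one on the outer columns, such that:

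- **(R1)** the gluing has no strict cycle, and each hard path between its outer nodes is matched by an arc of $g$ that is at least as strong;
- **(R2)** each flat path of level $j$ has at most $P(j)$ strict arcs.

**Lemma 15.** *Every graph in $\mathcal G^*$ is realizable.*

There are exponentially many integers at level $j$, and (R2) asks for only polynomially many. This is why the ratio in (c) can be arbitrarily close to $1$.

## 4 A Polynomial-Space Algorithm

### 4.1 Main algorithm

The following nondeterministic procedure produces elements of $\mathcal G^*$.

**Guess($d$).** Choose one or more factors, one at a time, storing only their composition. Fail if it becomes $\bot$, and otherwise return it. A factor is either

1. a rule of $\mathcal G$; or
2. if $d>0$, an acceleration of an idempotent returned by Guess($d-1$).

The algorithm reports non-termination if Guess($2n$) can return a live idempotent.

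**Lemma 16.** *Condition (b) of Thm. 11 is decidable in polynomial space. This holds even if the program points and rules of $\mathcal G$ are not listed, but have polynomial size and can be guessed in polynomial time.*

### 4.2 An encoding into soft systems

Let $\mathcal G$ be a $\mathsf{SYM}$-system or a $\mathsf{LOW}$-system. We define a soft system $|\mathcal G|$ on the absolute values of the variables. Its program points also record the sign of each variable: negative, zero or positive. The absolute value of a variable with sign zero is left unconstrained.

For each rule of $\mathcal G$ and each assignment of signs to $\bar x\cup\bar x'$, translate the atoms as follows.

An order atom, or any atom of a $\mathsf{SYM}$-system, becomes a hard arc if its two sides have the same nonzero sign. Otherwise its truth is determined by the signs.

A discounted atom $t\rhd\sum_j c_jy_j$ is translated by three clauses.

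- **(D1)** If $t<0$, choose a negative $y_l$ and add $|y_l|>|t|$.
- **(D2)** For each positive $y_j$, add $|z|\gtrsim|y_j|$. Here $z$ is chosen to be either $t$, if $t>0$, or a negative $y_l$.
- **(D3)** If the atom is strict, require that $t$ and the $y_j$ are not all zero.

Each way of meeting all these requirements without a strict cycle gives, after transitive closure, a rule of $|\mathcal G|$.

**Lemma 17.** *$\mathcal G$ has an infinite run if and only if $|\mathcal G|$ satisfies the conditions of Thm. 11.*

## 5 The Undecidable Languages

A *$\Gamma$-formula* is an existentially quantified conjunction of atoms. It can be used in a rule by turning its quantified variables into extra program variables. A *parameter* is a variable that no rule changes. Put $L(b)=\log_2(|b|+2)$, so that $L(b)\ge1$.

**Definition 18 (meter).** A *meter* consists of $\Gamma$-formulas $\mathit{Start}(b,\bar v)$, $\mathit{Tick}(b,\bar v,\bar v')$ and $\mathit{Stop}(b,\bar v)$, which may mention parameters. A *measurement of $b$ of length $\ell\ge1$* is a sequence $\bar v_0,\dots,\bar v_\ell$ that begins in $\mathit{Start}$, proceeds by $\mathit{Tick}$ and ends in $\mathit{Stop}$. We require:

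- **(M1)** For all values of the parameters there is $C\ge1$ such that every measurement of every $b$ has length between $L(b)/C$ and $C\,L(b)$.
- **(M2)** For some values of the parameters there are integers $b_1<b_2<\cdots$ such that each $b_\ell$ has a measurement of length $\ell$.

**Theorem 19.** *If $\Gamma$ has a meter, then termination of $\Gamma$-systems is undecidable.*

The simulation represents a counter value $c$ by a number whose measurements have length about $L(N)^c$. Each instruction adds an error of a constant factor. The simulation is restarted forever with growing $N$, so these errors eventually become harmless.

**Lemma 20.** *If $\Gamma$ is contained in none of $\mathsf{SYM}$, $\mathsf{LOW}$ and $\mathsf{UP}$, then $\Gamma$ or its mirror image has a meter.*

## 6 Conclusion

Monotonicity constraints over the integers have exactly three maximal decidable extensions by homogeneous linear inequalities, and none has higher complexity than MCSs. The classification does not cover negative constants. For example, we do not know whether $\mathsf{LOW}$ remains decidable together with absolute bounds such as $x\le5$. We have not implemented the algorithm. A natural next step is to find an NP fragment of $\mathsf{LOW}$ for SAT solvers, in the spirit of the MCNP class of Codish et al. (2011).

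## Appendix A Proofs

We write $F^k$ for the $k$-fold iterate of $F$. In a graph without strict cycles, a strongest path can be taken to be simple. So values that $F$-satisfy such a graph on $k$ nodes $F^k$-satisfy its transitive closure. Put $\kappa(s)=(s+1)n+2$.

### A.1 Wires and width

**Lemma 21.** *Suppose a path of $U(e)$ with $s$ soft arcs leads from $(u,i)$ to $(v,i+\sigma\ell)$. If $\ell\ge\kappa(0)$, then $u^\sigma\in \mathit{in}(W)$ and $v^{-\sigma}\in \mathit{out}(W)$ for some wire $W$ of direction $\sigma$. If $\ell\ge\kappa(s)$, then $W$ can be chosen hard.*

*Proof.* Consider the first visits of the path to the $\ell-1$ intermediate columns. They occur in the order of the columns. If $\ell-1>n$, two of them are at the same variable $y$, and $u\to_\sigma y\to_\sigma y\to_\sigma v$.

The soft arcs split these visits into at most $s+1$ groups, each connected by a hard path. If $\ell-1>(s+1)n$, some group repeats a variable, and the wire of that variable is hard. ∎

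By (U), each crossing arc of $\hat e$ is witnessed by paths with $\ell$ as large as we like. It therefore lies in $\mathit{in}(W)\times \mathit{out}(W)$ for some wire $W$, and $W$ can be chosen hard if the arc is hard. In particular, $e^\emptyset=\hat e$.

**Proof of Lemma 9.** Suppose every path from a node set $X_0$ to a node set $Y_0$ uses an arc from one of $r$ rectangles $X\times Y$. Replace each $X$ by its ancestors in $X_0$, and each $Y$ by its descendants in $Y_0$. This gives $r$ rectangles covering the reachability relation from $X_0$ to $Y_0$.

Applied in each direction, this observation proves the claim about $g;h$. It also shows that $\hat e$ is no wider than $e$, and that transitive closure does not increase the number of rectangles needed.

Choose a variable $y$ in each wire, and consider the arc $y^\sigma\to y^{-\sigma}$ of $\hat e$. If two such arcs share a rectangle, their wires coincide. So the width of $e$ is at least the number of wires.

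The crossing arcs in items 1 and 2 of Def. 8 are covered by the rectangles $\mathit{in}(W)\times \mathit{out}(W)$ with $W\notin A$. A crossing arc in item 3 starts in $\mathit{in}(W)$ for a hard wire $W$ such that all of $\mathit{in}(W)$ consists of timers. It can be covered by enlarging the second factor of that wire's rectangle. So the width of $e^A$ is at most the number of wires outside $A$. ∎

### A.2 From runs to the saturation

**Lemma 22.** *For every bound $F$ there is a bound $F'$ with the following property. If $m\ge4$ and consecutive pairs of states in $s_0,\dots,s_m$ $F$-satisfy an idempotent $e$, then $(s_1,s_{m-1})$ $F'$-satisfies $e^A$ for some set $A$ of soft wires.*

*Proof.* Call $1,\dots,m-1$ the inner columns, and let $G=F^{4n}$. By (U):

- the hard arcs of $\hat e$ hold between any two inner columns;
- adjacent inner columns $G$-satisfy $\hat e$;
- any two inner columns $F^{n(m+1)}$-satisfy $\hat e$.

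This takes care of item 1 in Def. 8.

Let $W$ be a hard wire, of direction $+$ by symmetry, and let $y$ witness its hardness. Write $u_i$ for the value of $u$ in $s_i$. If $u\to_+y\to_+v$ and $3\le j\le m-1$, then

$$v_j\le G(y_{j-1})\le G(y_2)\le G^2(u_1).$$

So the arcs in item 2 for hard wires hold with bound $G^2$. If $v$ is strict, the $m-3$ values $v_j$ are distinct. Hence $m\le G^2(d)+3$ for the value $d$ of every timer.

If there is no timer, let $A$ consist of all soft wires. Otherwise let $\tau$ be the least value of a timer, and define the bound $H(t)=F^{\,n(G^2(t)+4)}(t)$.

For a soft wire $W$, let $\theta$ be the least value in $\mathit{in}(W)$. Every value in $\mathit{out}(W)$ is at most $F^{n(m+1)}(\theta)\le H(\max(\theta,\tau))$. If $\theta\ge\tau$, leave $W$ out of $A$; its arcs in item 2 hold with bound $H$. Otherwise put $W$ in $A$; its arcs in item 3 hold with bound $H$.

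Thus $F'=\max(G^2,H)^{2n}$ works. ∎

We use the factorization forest theorem (Simon 1990). *For every finite semigroup there is $D$ such that every nonempty word over it has a factorization tree of height at most $D$.* This is an ordered tree whose leaves are the letters. Each inner node either has two children, or has children whose products are all the same idempotent.

**Proof of Lemma 13.** We choose bounds $F=F_0\le F_1\le\cdots$. A *label of depth $d$* for a run segment is a graph of $\mathcal G^*$ with the same end points that its first and last states $F_d$-satisfy. Choose $F_{d+1}$ large enough for the following.

(i) If adjacent segments have labels $g,h$ of depth $d$, their union has the label $g;h$ of depth $d+1$.

(ii) Suppose a segment is split into pieces that all have the same idempotent label $e$ of depth $d$. Then it has a label of depth $d+1$ which either equals $e$ or has smaller width than $e$.

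For (ii) with at most three pieces, use $e$. With more pieces, Lemma 22 gives the label $e;e^A;e$. This equals $e$ if $A=\emptyset$, and has smaller width otherwise, by Lemma 9.

*Claim.* For each $r\ge0$ there is $\delta_r$ such that any segment split into pieces with labels of depth $d$ and width at most $r$ has a label of depth $d+\delta_r$.

We use induction on $r$. Call a union of consecutive pieces *narrow* if it has a label of depth $d+D$ and width less than $r$.

Suppose a union of pieces contains no narrow union, and take a factorization tree for its word of labels. By induction on $k$, the product at each node of height $k$ is a label of depth $d+k$ for that node's segment. Indeed, the other outcome in (ii) would make the segment narrow. So the whole union has a label of depth $d+D$.

Now repeatedly cut off the shortest prefix that contains a narrow union. Such a prefix ends with a narrow union, and the part before that union contains none. By (i), the prefix has a label of depth $d+D+1$ and width less than $r$.

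The induction hypothesis labels the union of all these prefixes; for $r=0$ there are none. The remainder contains no narrow union, so it has a label too. One more application of (i) proves the claim.

Finally, take $r=2n$ and $d=0$, with single steps as pieces, and put $F^*=F_{\delta_{2n}}$. ∎

### A.3 From the saturation to runs

**Lemma 23.** *Let $B$ be a finite or infinite levelled gluing, without strict cycles, of graphs that are realizable with a common polynomial $P$. Suppose the nodes of level $j$ can be colored with $K(j)$ colors so that no strict path joins two of them of the same color. Replace each graph by a realization of its levelling. Then:*

1. *each hard path between nodes of $B$ is matched by a path of $B$ that is at least as strong;*
2. *there is no strict cycle;*
3. *each flat path of level $j$ has at most $(K(j)+1)P(j)$ strict arcs.*

*Proof.* Cut a hard path at the nodes of $B$. Each piece lies within one realization, so (R1) gives the first two claims.

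For a flat path, consider the pieces that contain a strict arc, leaving out the last piece of the path. They end at nodes of $B$. Any two of these end nodes are joined by a strict path, so they have different colors. Thus at most $K(j)+1$ pieces contain strict arcs, and each contains at most $P(j)$ of them by (R2). ∎

**Proof of Lemma 15.** A rule realizes itself with $P=2n$. We show that composition and acceleration preserve realizability.

In both cases we are given levels $\lambda$ on the outer columns of a finite gluing $B$. Let $\Lambda$ be the largest of them. Let $\mathit{dist}(u,v)$ be the least number of soft arcs on a path of $B$ from $u$ to $v$, or $\infty$ if there is no path. Define

$$\bar\lambda(v)=\min\Bigl(\Lambda,\ \min_{u\text{ outer}}\bigl(\lambda(u)+\mathit{dist}(u,v)\bigr)\Bigr).$$

This is a levelling of $B$. It agrees with $\lambda$ provided that

$$\lambda(v)\le\lambda(u)+\mathit{dist}(u,v)\quad\text{for all outer }u,v. \tag{$*$}$$

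*Composition.* Let $B$ be the gluing of $g$ and $h$. Then $(*)$ holds because $\lambda$ is a levelling of $g;h$. Give all $3n$ nodes different colors and apply Lemma 23.

*Acceleration.* Let $\lambda$ be a levelling of $e^A$. Let $\mu$ be the least level of a timer, or $\Lambda$ if there is no timer. Let $B$ consist of $m=\kappa(\mu)$ copies of $e$.

To check $(*)$, take a path from $u$ to $v$ with $s$ soft arcs. If $s=0$, or $u$ and $v$ are in the same column, item 1 of Def. 8 gives $\lambda(v)\le\lambda(u)+s$.

Otherwise Lemma 21 gives a wire $W$ with $u\in \mathit{in}(W)$ and $v\in \mathit{out}(W)$, which we choose hard if $s\le\mu$. If $W\notin A$, item 2 gives $\lambda(v)\le\lambda(u)+1\le\lambda(u)+s$. If $W\in A$, then $W$ is soft, so $s\ge\mu+1$. Also $\lambda(v)\le\mu+1$, by item 3 or because $\mu=\Lambda$. So $(*)$ holds.

Next we show that strict variables have at most $2n\kappa(j)$ occurrences of level $j$ in $B$. For $j\ge\mu$, this number bounds the size of all of $B$.

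Let $j<\mu$, and let $(w,i)$ have level $j$ with $w$ strict. Since $j<\Lambda$, some outer node $u$ has $\lambda(u)+\mathit{dist}(u,(w,i))=j$. If column $i$ were at least $\kappa(j)$ columns away from $u$, Lemma 21 would make $u$ a timer. Its level would be at most $j<\mu$, which is impossible. So column $i$ is fewer than $\kappa(j)$ columns from an end of $B$, which proves the count.

Give each occurrence of a strict variable its own color, and color the other nodes by their variable. Lemma 23 applies with $K(j)=n+2n\kappa(j)$ and gives (R2). It also gives (R1), since $e^A$ contains all hard arcs of $\hat e$. ∎

**Proof of Theorem 11.** (c)⇒(a). Take $\eta=1$ and $F(t)=2t$.

(a)⇒(b). Color each pair of positions in the run by a graph given by Lemma 13. By Ramsey's theorem there are positions $t_0<t_1<\cdots$ all of whose pairs have the same color $g$.

Some power $e=g^k$ is idempotent. It is not $\bot$, because the run satisfies it. Keep only every $k$-th of these positions. Then all pairs satisfy $e$ with a single bound. By (U), all pairs $(t_i,t_j)$ with $1\le i<j$ satisfy $\hat e$ with a single bound $G$.

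Suppose $u\to_+w$ and $w$ is strict. The values of $w$ at $t_2,t_3,\dots$ are distinct positive integers. Yet they are all at most $G(u_1)$, where $u_1$ is the value of $u$ at $t_1$. This is impossible, so $e$ is live.

(b)⇒(c). Let $e\in\mathcal G^*$ be live, and let $B$ be the part of $U(e)$ on columns $0,1,2,\dots$. Call $v$ *held* if $u\to_+v$ for some $u$. Give $(v,i)$ level $0$ if $v$ is held, and level $i$ otherwise.

An arc that starts at a held variable ends at a held variable. So does an arc from column $i$ to column $i+1$. Hence this is a levelling.

Strict variables are not held, so each occurs once per level. Coloring nodes by their variable therefore meets the condition of Lemma 23. By Lemmas 15 and 23 we obtain an infinite CFG path with a levelling, in which flat paths of level $j$ have at most $Q(j)$ strict arcs for a polynomial $Q$.

Let $\theta=\sqrt{1+\eta}$. Choose $M\geq 1$ with $M\theta^j(\theta-1)>Q(j)+1$ for all $j$. Give a node of level $j$ the value $\lceil M\theta^j\rceil$ plus the largest number of strict arcs on a flat path starting there.

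Values of level $j$ lie in $[M\theta^j,M\theta^{j+1})$. So hard arcs hold, both within a level and between levels. A soft arc $u\gtrsim v$ rises by at most one level, so $v\le\theta^2u=(1+\eta)u$. ∎

### A.4 The algorithm

**Proof of Lemma 16.** Each element of $\mathcal G^*$ is a composition of rules and accelerations. By Lemma 9, an acceleration has smaller width than every acceleration nested inside it, and its width is less than $2n$. So the nesting depth is at most $2n$, and Guess($2n$) can return exactly the elements of $\mathcal G^*$.

Each recursive call stores a constant number of graphs. Composition, $\hat e$, wires, timers and liveness are computable in polynomial time. The claim follows from Savitch's theorem. ∎

**Proof of Lemma 17.** For $\mathsf{SYM}$ the translation is exact and has no soft arcs. Consider $\mathsf{LOW}$, and let $c$ be the least coefficient $c_j$ in any discounted atom. For such an atom, let $Y$ be the largest absolute value of a negative $y_l$, or $0$ if there is none.

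Take an infinite run of $\mathcal G$ and an atom $t\rhd\sum_j c_jy_j$ that holds in it. If $t<0$, then $|t|\le\sum_{y_l<0}c_l|y_l|<Y$, so (D1) can be met. Each positive $y_j$ satisfies $c\,y_j\le\max(t,0)+Y$, so (D2) can be met with the bound $F(u)=\lceil 2u/c\rceil$. Clause (D3) clearly holds. Hence the absolute values, with zeros replaced by $1$, form an infinite $F^{2n}$-run of $|\mathcal G|$.

Conversely, choose $\eta>0$ with $(1+\eta)\sum_jc_j<1$ for every discounted atom. Take a run of $|\mathcal G|$ as in Thm. 11(c), and an integer $M\ge3/c$. A variable whose value in this run is $m$ receives the value $m$, $0$ or $-M^m$, according to its recorded sign. Order atoms then hold.

Consider a discounted atom, with $Y$ computed before this replacement. The positive terms $c_jy_j$ assigned to $t$ in (D2) sum to less than $t$, if $t>0$. Those assigned to negative variables sum to at most $Y$.

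If $Y\ge1$, the negative terms have total absolute value at least

$$cM^Y\ge3M^{Y-1}>M^{Y-1}+Y.$$

Also $t\ge-M^{Y-1}$ by (D1). So the atom holds strictly.

If $Y=0$, then $t\ge0$ by (D1). For $t>0$ the atom holds strictly. For $t=0$ all $y_j$ are zero by (D2), and the atom holds by (D3). ∎

### A.5 Undecidability

**Proof of Theorem 19.** We reduce from the halting problem for two-counter machines started with zero counters (Minsky 1967). We describe the $\Gamma$-system as a nondeterministic program. It needs only copying, guessing, and tests by $\Gamma$-formulas.

The subroutine $\mathit{Product}(b,N,b')$ carries out a measurement of $b$. For each tick of it, the subroutine carries out a whole measurement of $N$. For each tick of these, it performs one tick of a single measurement of $b'$. All measurements must be completed.

By (M1), if the subroutine succeeds, then $L(b')$ is within a factor $C^3$ of $L(b)L(N)$. With the parameters of (M2), it can succeed on $(b_i,b_j,b_{ij})$.

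The program has the meter's parameters and three more, $o$, $T_0$ and $T_1$. It repeats the following *round*.

1. Increase $N$ strictly. Guess a value $\mathit{fuel}$. Set $r_1=r_2=o$ and $\mathit{clock}=T_0$.
2. Follow the machine's instructions, guessing the outcome of each test.
   - To increment counter $i$, guess $r$, run $\mathit{Product}(r_i,N,r)$, and set $r_i=r$.
   - To decrement it, guess $r$, run $\mathit{Product}(r,N,r_i)$, and set $r_i=r$.
   - To take a zero branch, check $r_i=o$.
3. On reaching the halting instruction, begin a new round.

Each simulated instruction strictly increases $\mathit{clock}$, which must stay at most $T_1$. Each program step within a round strictly decreases $\mathit{fuel}$, which must stay at least $T_0$.

Suppose the machine halts. Use the parameters of (M2), $o=b_1$, and a large enough $T_1-T_0$. In round $j$, take $N=b_j$ and represent a counter value $c$ by $b_{j^c}$. This gives an infinite run.

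Conversely, take an infinite run from any state. The fuel makes every round finite, so there are infinitely many rounds and $N\to\infty$. The parameters are constant along the run. Let $E=C^{3(T_1-T_0)}$, and choose a complete round with $L(N)>E\cdot L(o)$.

At any point in this round, let $c_i\in\mathbb Z$ be the number of increments minus the number of decrements of counter $i$. By induction on the instructions, $L(r_i)$ is within a factor $E$ of $L(o)L(N)^{c_i}$. Since $L(r_i)\ge1$, we have $c_i\ge0$. If $r_i=o$, then $L(N)^{c_i}\le E$, so $c_i=0$.

Thus all decrements and zero branches in this round are legitimate, and the machine halts. ∎

**Proof of Lemma 20.** For signs $s,t\in\{+1,-1\}$ and $\rho>0$, write $s\xrightarrow{\rho}t$ if there is a $\Gamma$-formula $R(u,v)$, with a parameter $a$, such that:

- for each value of $a$ there is $C$ such that $R(u,v)$ implies $tv\le\rho su+C$;
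- for $a=0$ there is $C'$ such that $tv\le\rho su-C'$ implies $R(u,v)$.

If $s=t$, we call this a *loop* of ratio $\rho$. We use four facts.

1. The order gives $s\xrightarrow{1}s$.
2. These relations compose, and their ratios multiply. Rounding the intermediate value to an integer affects only the constant.
3. If $s\xrightarrow{\rho}t$, then $-t\xrightarrow{1/\rho}-s$, by the converse relation.
4. Suppose a template has two disjoint sets of variables whose coefficients sum to $\alpha\ne0$ and $\beta\ne0$. Then $\operatorname{sgn}\alpha\xrightarrow{|\alpha/\beta|}-\operatorname{sgn}\beta$. To see this, substitute $u$ and $v$ for the two sets, and $a$ for all other variables.

*Step 1: some loop has ratio other than $1$.* Suppose not. By fact 4, a template with coefficients of both signs has all its coefficients equal in absolute value. It has only two variables, since otherwise merging two of the same sign gives a loop of ratio $2$ or $1/2$. So it is an order template.

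Consider the other templates with at least two variables. Each has coefficients of a single sign. If all are negative, then $\Gamma\subseteq\mathsf{LOW}$. If all are positive, then $\Gamma\subseteq\mathsf{UP}$. So both types occur.

The positive type gives relations $+\xrightarrow{\rho}-$, and the negative type gives $-\xrightarrow{\rho'}+$. By facts 2 and 3, $\rho\rho'=\rho'/\rho=1$, so $\rho=\rho'=1$. This holds for every such template and every choice of the two sets. Hence each of these templates has exactly two variables, with equal coefficients. Then $\Gamma\subseteq\mathsf{SYM}$, a contradiction.

*Step 2: three cases.* By fact 3, and passing to the mirror image if necessary, there is a loop $R$ witnessing $+\xrightarrow{\rho}+$ with $\rho>1$. By composing $R$ with itself, we can make $\rho$ as large as we wish. We also have $-\xrightarrow{1/\rho}-$.

Take a template of $\Gamma$ outside $\mathsf{LOW}$. One of the following holds.

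- (A) It has at least two positive coefficients. This gives a relation from $+$ to $-$. Put $s=-1$.
- (B) It is $x\rhd\sum_jc_jy_j$ with all $c_j>0$ and $\sum_jc_j>1$. This gives a loop at $+$ of ratio less than $1$. Put $s=+1$.
- (C) It is $x\rhd\sum_{j=1}^kc_jy_j$ with all $c_j>0$, $\sum_jc_j=1$ and $k\ge2$. Merging variables gives $x\rhd cy+(1-c)z$ with $0<c<1$.

*Step 3: the meter.* It has variables $u,v$ and further parameters $u_0,v_0$. In all cases, $\mathit{Start}$ includes $u=u_0$, $\mathit{Tick}$ includes $R(u,u')$, and $\mathit{Stop}$ includes $u_0\le b\le u$.

After $\ell$ ticks we have $u\le O(\rho^\ell)$, so $L(b)=O(\ell)$. Here and below, the constants depend only on the formulas and the parameters. The variable $v$ will enforce $\ell=O(L(b))$, which completes (M1).

In cases (A) and (B), we have a loop $R'$ at $s$ of ratio $\rho'<1$, and a relation $R''$ from $+$ to $s$. Add $v=v_0$ to $\mathit{Start}$. Add $sv'>sv$ and $R'(v',v)$ to $\mathit{Tick}$. Add $R''(b,v)$ to $\mathit{Stop}$.

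In each tick, $sv$ increases strictly and $sv'\ge(sv-C)/\rho'$. So after a bounded number of ticks it grows geometrically. Its final value is at most $O(|b|+1)$, and hence $\ell=O(L(b))$.

For (M2), fix an integer $q>1/\rho'$, arrange that $\rho>q$, and set $a=0$. After $i$ ticks let $u=Kq^i$ and $sv=K'q^i$, and put $b_\ell=Kq^\ell$. All constraints hold if we first choose $K'$ and then $K$ large enough.

In case (C), add $v\ge v_0$ to $\mathit{Start}$. Add $v'\rhd cv+(1-c)b$ and $v'<b$ to $\mathit{Tick}$. Each tick gives $1\le b-v'\le c(b-v)$, so $\ell=O(L(b))$.

For (M2), fix an integer $q>1/c$, arrange that $\rho>q$, and set $a=v_0=0$. With $K$ large, put $b_\ell=Kq^\ell$. After $i$ ticks let $u=Kq^i$ and $v=b_\ell-q^{\ell-i}$. All constraints hold. ∎

### A.6 The classification

**Proof of Theorem 3.** Negating all variables preserves termination and turns a language into its mirror image. So the upper bound for all three languages follows from Lemmas 16 and 17. Every language includes MCSs, whose termination problem over the integers is PSPACE-hard (Ben-Amram 2011). For all other languages, undecidability follows from Lemma 20 and Thm. 19. ∎

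**Proof of Corollary 4.** Replace each atom $\sum_i a_ix_i\ge c$ with $c>0$ by $\sum_i a_ix_i>0$. Every run of the original system is a run of the new one. Conversely, a positive value of $\sum_i a_ix_i$ at an integer point is at least the reciprocal of a common denominator of the $a_i$. So multiplying a run of the new system by a large enough integer gives a run of the original. The two systems therefore agree on termination, and Thm. 3 applies.

For the last claim, the only templates of $\mathsf{SYM}$, $\mathsf{LOW}$ and $\mathsf{UP}$ whose coefficients sum to zero are the order templates. ∎
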